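\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\rea}{{\rm Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\sloppy
\title[Spectral synthesis for Gabor expansions]
{Spectral synthesis for Gabor expansions: sharp stability and the size of the defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact rate at which a perturbation of the critical lattice can destroy the spectral synthesis for Gaussian Gabor systems. If each lattice point $w$ is moved by $O(1/|w|)$, then every resulting complete and minimal system is a strong Markushevich basis. This fails for $\omega(|w|)/|w|$, however slowly $\omega$ tends to infinity. We also compute the largest defect of the spectral synthesis in every radial Fock space. For the weight $e^{-|z|^\alpha}$ it equals $\lceil\alpha/2\rceil$.
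\end{abstract}

\maketitle

\section{Introduction and the main results}

A Gabor expansion represents a function in $L^2(\mathbb R)$ by time-frequency shifts of a fixed window. We work with the Gaussian window $\gamma(s)=e^{-\pi s^2}$. For a discrete set $\Lambda\subset\CC$ put
$$
\mathcal G_\Lambda=\{\tau_\lambda\gamma\}_{\lambda\in\Lambda},\qquad
\tau_{x+iy}\gamma(s)=e^{2\pi iys}\gamma(s-x).
$$
The coefficients of an expansion with respect to $\mathcal G_\Lambda$ are well defined when the system is complete and minimal. The classical example is the critical lattice with one point removed,
$\ZZ_0=(\mathbb Z+i\mathbb Z)\setminus\{0\}$.

Let $\{x_\lambda\}_{\lambda\in\Lambda}$ be a complete and minimal system in a Hilbert space, with biorthogonal system $\{y_\lambda\}_{\lambda\in\Lambda}$. Each partition $\Lambda=\Lambda_1\cup\Lambda_2$ gives a {\it mixed system}
$$
\{x_\lambda\}_{\lambda\in\Lambda_2}\cup\{y_\lambda\}_{\lambda\in\Lambda_1},
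$$
whose {\it defect} is the dimension of its orthogonal complement. If all these defects are zero, then $\{x_\lambda\}$ is called a {\it strong Markushevich basis}, or is said to admit the {\it spectral synthesis}. Without this property the series $\sum\langle f,y_\lambda\rangle x_\lambda$ have no linear summation method.

Belov \cite{b1} showed that the system biorthogonal to a complete and minimal $\mathcal G_\Lambda$ is complete. Baranov, Belov and Borichev \cite{BBB} then proved that such a system $\mathcal G_\Lambda$ need not be a strong Markushevich basis, and that its mixed systems have defect at most one. We strengthen both of these theorems.

The set $\Lambda$ constructed in \cite{BBB} has holes of unbounded radius, so it is not a bounded perturbation of a lattice. Our first result shows that the synthesis can already fail for very small perturbations. Given complex numbers $\delta=(\delta_w)_{w\in\ZZ_0}$, put
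$$
\Lambda_\delta=\{w+\delta_w:\ w\in\ZZ_0\}.
$$

\begin{theorem}\label{T1}
Let $\omega:[1,\infty)\to(0,\infty)$ be nondecreasing and unbounded. There exists $\delta$ with
$$
|\delta_w|\le\frac{\omega(|w|)}{|w|},\qquad w\in\ZZ_0,
$$
such that $\mathcal G_{\Lambda_\delta}$ is complete and minimal but is not a strong Markushevich basis.
\end{theorem}

The unboundedness of $\omega$ cannot be dropped.

\begin{theorem}\label{T2}
Suppose that $\delta_w=O(1/|w|)$ or, more generally, that
\begin{equation}\label{dyad}
\lim_{|w|\to\infty}\delta_w=0,\qquad
\sup_{R\ge1}\sum_{R\le|w|<2R}|\delta_w|^2<\infty.
\end{equation}
Let $\Lambda$ differ from $\Lambda_\delta$ by finitely many points. If $\mathcal G_\Lambda$ is complete and minimal, then it is a strong Markushevich basis.
\end{theorem}

In particular, the synthesis cannot fail for $\delta\in\ell^2$, while it can fail for $\delta\in\bigcap_{p>2}\ell^p$.

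Next we ask why the largest defect is exactly one. Gaussian Gabor systems are unitarily equivalent to systems of reproducing kernels in the classical Fock space, and we answer the question for all radial Fock spaces. Let $\nu$ be a rotation invariant positive measure on $\CC$ with unbounded support and finite moments, and let $\FF_\nu$ be the space of entire functions in $L^2(\nu)$. No regularity of $\nu$ is assumed. For $r>0$ set
$$
\mu(r)=\max_{n\ge0}\frac{r^n}{\|z^n\|},\qquad
N(r)=\#\Bigl\{n\ge0:\ \frac{r^n}{\|z^n\|}\ge\frac{\mu(r)}2\Bigr\}.
$$
Thus $N(r)$ counts the normalized monomials of nearly maximal size on the circle $|z|=r$.

\begin{theorem}\label{T3}
For every integer $d\ge0$ the following are equivalent:
\begin{itemize}
\item[(a)] for every complete and minimal system of reproducing kernels in $\FF_\nu$, all mixed systems have defect at most $d$;
\item[(b)] $N(r)=O(r^d)$ as $r\to\infty$.
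\end{itemize}
If {\rm(b)} fails for every $d$, then some complete and minimal system of reproducing kernels in $\FF_\nu$ has a mixed system of infinite defect.
\end{theorem}

\begin{corollary}\label{C}
Let $d\nu=e^{-a|z|^\alpha}dm_2$ with $a,\alpha>0$. Then the largest defect of a mixed system, over all complete and minimal systems of reproducing kernels in $\FF_\nu$, equals $\lceil\alpha/2\rceil$.
\end{corollary}

The two theorems of \cite{BBB} are the case $\alpha=2$, which turns out to be the last exponent with defect one.

For exponentials on an interval, the failure of the synthesis and the bound one for the defect were obtained in \cite{BBB1}. De Branges spaces were treated in \cite{BBB2}. There the defect can be arbitrarily large, but it is zero in those de Branges spaces which coincide with radial Fock spaces. To our knowledge, these very small spaces and the classical one were the only radial Fock spaces for which the largest defect was known, and no radial example with defect greater than one was available. For radial weights of mild regularity the biorthogonal system itself is always complete \cite{BBB3}.

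In the positive direction, Lyubarskii and Seip \cite{ls} gave a summation method for the critical lattice and for a class of lattice-like sets. Our proofs of Theorems \ref{T1} and \ref{T2} depend on whether the generating function concentrates on small parts of dyadic annuli. A phenomenon of this kind was studied for exponentials by Baranov, Belov and Kulikov \cite{BBK}. We do not address the question on non-Gaussian windows raised in \cite{BBB}.

Several of our tools come from earlier work. The auxiliary function in Lemma \ref{LT} goes back to the proof of de Branges' ordering theorem \cite[Theorem 35]{br}; it was used in Fock spaces in \cite{BBB3,ABBH}. From \cite{BBB} we take the comparison of four Cauchy transforms at infinity, and the idea of producing a counterexample by moving a sparse set of zeros of a function in the space.

\subsection*{Organization of the paper}
Section \ref{s2} passes to entire functions, collects three preliminary lemmas, and deduces Corollary \ref{C} from Theorem \ref{T3}. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}.

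\subsection*{Notations}
We write $U\lesssim V$ if $U\le CV$ with $C$ independent of the variables involved, and $U\asymp V$ if $U\lesssim V\lesssim U$. Area measure is denoted by $m_2$, open discs by $D(z,r)$, and the unit square centered at $w$ with sides parallel to the axes by $Q_w$. We put $A_0=D(0,2)$ and $A_n=\{2^n\le|z|<2^{n+1}\}$, $n\ge1$. The mean value of $h$ over $A_n$ with respect to $m_2$ is denoted by $[h]_n$.

\section{Bargmann transform and radial Fock spaces}\label{s2}

The classical Fock space $\FF$ corresponds to $d\nu=e^{-\pi|z|^2}dm_2$. Its reproducing kernel is $k_\lambda(z)=e^{\pi\bar\lambda z}$. The Bargmann transform is a unitary map of $L^2(\mathbb R)$ onto $\FF$ which sends $\tau_\lambda\gamma$ to a nonzero multiple of $k_{\bar\lambda}$, see \cite[Section 2]{BBB}. The antiunitary map $f(z)\mapsto\overline{f(\bar z)}$ sends $k_{\bar\lambda}$ to $k_\lambda$. So in Theorems \ref{T1} and \ref{T2} we may replace $\mathcal G_\Lambda$ by $\{k_\lambda\}_{\lambda\in\Lambda}$.

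In any $\FF_\nu$ the monomials form an orthogonal basis. Put $\kappa_n(r)=r^n/\|z^n\|$. Since the support of $\nu$ is unbounded, $\|z^n\|^{1/n}\to\infty$. Hence $\FF_\nu$ has reproducing kernels $k_\lambda$, with $\|k_\lambda\|^2=\sum_n\kappa_n(|\lambda|)^2$.

As usual (see \cite[Section 1]{BBB3}), $\{k_\lambda\}_{\lambda\in\Lambda}$ is complete and minimal if and only if it has a {\it generating function}. This is an entire function $G$ with simple zeros and zero set $\Lambda$ such that
$$
g_\lambda:=\frac{G}{\cdot-\lambda}\in\FF_\nu,\qquad\lambda\in\Lambda,
$$
and such that $GT\in\FF_\nu$ with $T$ entire implies $T=0$. Up to normalization, $\{g_\lambda\}$ is the biorthogonal system. For a partition $\Lambda=\Lambda_1\cup\Lambda_2$ put
$$
X=\{f\in\FF_\nu:\ f|_{\Lambda_2}=0\},\qquad
Y=\overline{\rm Span}\,\{g_\lambda\}_{\lambda\in\Lambda_1}.
$$
Then $Y\subset X$, and the orthogonal complement to the mixed system is $\DD=X\ominus Y$.

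\begin{lemma}\label{Ldiv}
Let $|\lambda|=r>0$. Then $\|k_\lambda\|^2\le4N(r)\mu(r)^2$. If $f\in\FF_\nu$ and $f(\lambda)=0$, then
$$
\Bigl\|\frac f{\cdot-\lambda}\Bigr\|\le\frac{4N(r)}r\|f\|.
$$
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality the sequence $\kappa_n=\kappa_n(r)$ is logarithmically concave. Hence
$$
I(r)=\{n:\ \kappa_n\ge\mu(r)/2\}
$$
consists of $N=N(r)$ consecutive integers. Let $\kappa_p=\mu(r)$. Since $p\pm N\notin I(r)$, concavity gives
$$
\frac{\kappa_j}{\kappa_n}\le2^{-\lfloor|j-n|/N\rfloor}
\qquad\text{if }j\le n\le p\ \text{ or }\ p\le n\le j.
$$
We have $\sum_{k\in\mathbb Z}2^{-\lfloor|k|/N\rfloor}\le4N$, and the first assertion follows on taking $n=p$.

Write $f=\sum y_n(z/\lambda)^n$ and $f/(1-z/\lambda)=\sum x_n(z/\lambda)^n$. Then
$x_n=\sum_{j\le n}y_j=-\sum_{j>n}y_j$.
Using the first formula for $n\le p$ and the second for $n>p$, we get
$$
\frac{|x_n|}{\kappa_n}\le\sum_{j\ge0}2^{-\lfloor|j-n|/N\rfloor}\frac{|y_j|}{\kappa_j}.
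$$
Since $\|(z/\lambda)^n\|=1/\kappa_n$, Young's convolution inequality finishes the proof.
\end{proof}

If $d\nu=e^{-a|z|^\alpha}dm_2$, then
$\|z^n\|^2=\frac{2\pi}\alpha a^{-(2n+2)/\alpha}\Gamma\bigl(\frac{2n+2}\alpha\bigr)$.
Thus $\log\kappa_n(r)=n\log r-\Psi(n)$, where
$$
\Psi'(x)=\alpha^{-1}\log(x+1)+O(1),\qquad\Psi''(x)\asymp(x+1)^{-1},\qquad x\ge0.
$$
For large $r$ the function $x\log r-\Psi(x)$ has its maximum at a point $x_r\asymp r^\alpha$, and drops by $\log2$ at distance $\asymp\sqrt{x_r}$ from it. Therefore
\begin{equation}\label{Nalpha}
N(r)\asymp r^{\alpha/2},\qquad r\to\infty,
\end{equation}
and Corollary \ref{C} follows from Theorem \ref{T3}.

If $h/(1+|\cdot|)\in L^1(\nu)$, we put
$$
\Ca[h](z)=\int_\CC\frac{h(\xi)}{z-\xi}\,d\nu(\xi).
$$

\begin{lemma}\label{LC}
This integral converges absolutely for $m_2$-almost every $z$, and
\begin{equation}\label{C1}
\bigl[\,|z\,\Ca[h]|\,\bigr]_n\lesssim\int_\CC\min\Bigl(1,\frac{2^n}{|\xi|}\Bigr)|h(\xi)|\,d\nu(\xi).
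\end{equation}
If $h\in L^1(\nu)$, then
\begin{equation}\label{C2}
\lim_{n\to\infty}\Bigl[\,\Bigl|z\,\Ca[h]-\int_\CC h\,d\nu\Bigr|\,\Bigr]_n=0.
\end{equation}
\end{lemma}

\begin{proof}
We have $[\,|\cdot-\xi|^{-1}]_n\lesssim(2^n+|\xi|)^{-1}$, so the first two assertions follow from Fubini's theorem. Since $\frac z{z-\xi}-1=\frac\xi{z-\xi}$, the mean value in \eqref{C2} is at most a constant times $\int\frac{|\xi|}{2^n+|\xi|}|h|\,d\nu$, which tends to zero.
\end{proof}

Let $\sigma$ be the Weierstrass $\sigma$-function of $\mathbb Z+i\mathbb Z$, and let $\sigma_0(z)=\sigma(z)/z$. Then $\sigma_0(0)=1$, and the classical estimate for $\sigma$ reads
\begin{equation}\label{sig}
|\sigma_0(z)|e^{-\pi|z|^2/2}\asymp\frac{\dist(z,\ZZ_0)}{1+|z|},\qquad z\in\CC.
\end{equation}

\begin{lemma}\label{Lprod}
Suppose that
\begin{equation}\label{adm}
\sup_{w\in\ZZ_0}|\delta_w|\le\frac18,\qquad
\sup_{z\in\CC}\sum_{w\in\ZZ_0}\frac{|\delta_w|}{1+|z-w|^2}<\infty.
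\end{equation}
Then
$$
\sigma_\delta(z)=\sigma_0(z)\prod_{w\in\ZZ_0}\frac{1-z/(w+\delta_w)}{1-z/w}
$$
is an entire function with simple zeros and zero set $\Lambda_\delta$, and
$$
|\sigma_\delta(z)|e^{-\pi|z|^2/2}\asymp\frac{\dist(z,\Lambda_\delta)}{1+|z|}\,e^{U_\delta(z)},\qquad z\in\CC,
$$
where
$$
U_\delta(z)=\rea\sum_{w\in\ZZ_0,\ |w-z|\ge1/2}\delta_w\Bigl(\frac1{w-z}-\frac1w\Bigr).
$$
\end{lemma}

\begin{proof}
The factor with index $w$ equals $\bigl(1+\frac{\delta_w}{w-z}\bigr)\big/\bigl(1+\frac{\delta_w}w\bigr)$. For $|w-z|\ge1/2$ its logarithm is
$$
\delta_w\Bigl(\frac1{w-z}-\frac1w\Bigr)+O\Bigl(\frac{|\delta_w|^2}{|w-z|^2}+\frac{|\delta_w|^2}{|w|^2}\Bigr).
$$
By \eqref{adm}, the product converges locally uniformly and the sum of the error terms is bounded. At most one $w$ satisfies $|w-z|<1/2$. If it exists, the modulus of its factor is comparable to $\dist(z,\Lambda_\delta)/\dist(z,\ZZ_0)$. Otherwise both distances are comparable to $1$. It remains to use \eqref{sig}.
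\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s3}

In this section $d\nu=e^{-\pi|z|^2}dm_2$. We first show that $U_\delta$ can be prescribed up to a bounded error.

\begin{lemma}\label{Lu}
Let $u$ be a real Lipschitz function on $\CC$ which vanishes on $D(0,16)$ and satisfies $|\nabla u(z)|\le|z|^{-1/2}$ almost everywhere. Put
\begin{equation}\label{del}
\delta_w=-\frac1\pi\int_{Q_w}\bar\partial u\,dm_2,\qquad w\in\ZZ_0.
\end{equation}
Then \eqref{adm} holds and $U_\delta=u+O(1)$.
\end{lemma}

\begin{proof}
We have $|\delta_w|\le1/8$ and $|\delta_w|\lesssim|w|^{-1/2}$. By H\"older's inequality with exponents $5$ and $5/4$,
\begin{equation}\label{hol}
\sup_{z\in\CC}\sum_{w\in\ZZ_0}\frac{|w|^{-1/2}}{1+|z-w|^2}<\infty.
\end{equation}
This gives \eqref{adm}. Since $u(0)=0$ and $u(z)=O(|z|^{1/2})$, the Cauchy--Pompeiu formula yields
$$
u(z)=-\frac1\pi\int_\CC\bar\partial u(\xi)\Bigl(\frac1{\xi-z}-\frac1\xi\Bigr)dm_2(\xi).
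$$
The squares $Q_w$ with $|w-z|\le2$ contribute $O(1)$ to this integral, as do the corresponding terms of $U_\delta(z)$. On any other square $Q_w$, $w\in\ZZ_0$, replacing $\xi$ by $w$ changes the kernel by $O(|w-z|^{-2}+|w|^{-2})$. By \eqref{hol}, the total error is bounded.
\end{proof}

\subsection{Construction}
Replacing $\omega(r)$ by $\min(\omega(r),\sqrt r)$, we assume that $\omega(r)\le\sqrt r$. For $n\ge1$ put
$$
\eta_n=\exp(-16^n),\qquad M_n=\log(2^n/\eta_n).
$$
Choose $R_0\ge16$ with $\omega(R_0/2)\ge1$, and then integers $R_n$, $n\ge1$, such that
$$
R_n\ge8R_{n-1},\qquad\rho_n:=\eta_nR_n\ge10,\qquad\omega(R_n/4)\ge1+2M_n/\eta_n.
$$
With $\chi(t)=\min(1,\max(2-t,0))$, define real functions $v$ and $u$ by
\begin{align*}
e^{v(z)}&=\max\Bigl\{\min\Bigl(1,\frac{R_0}{|z|}\Bigr),\
\sup_{n\ge1}2^{-n}\min\Bigl(\frac{|z|}{R_n},\frac{R_n}{|z|}\Bigr)\Bigr\},\\
u(z)&=v(z)+\sum_{n\ge1}M_n\,\chi\Bigl(\frac{|z-R_n|}{\rho_n}\Bigr).
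\end{align*}
Both vanish on $D(0,R_0)$. Outside this disc $|\nabla v(z)|\le1/|z|$, and by the choice of $R_n$ both gradients are at most $\omega(|z|/2)/|z|$. So Lemma \ref{Lu} applies to $u$ and to $v$.

Let $\delta$ be given by \eqref{del}, and put $G=\sigma_\delta$, $\Lambda=\Lambda_\delta$. Since $|w|/2\le|z|\le2|w|$ on $Q_w$, we have $|\delta_w|\le\omega(|w|)/|w|$. Let $F$ be the function obtained in the same way from $v$, and let $Z$ be its zero set. Then $F(0)=1$, and
\begin{equation}\label{FG}
\begin{aligned}
|G(z)|e^{-\pi|z|^2/2}&\asymp\frac{\dist(z,\Lambda)}{1+|z|}e^{u(z)},\\
|F(z)|e^{-\pi|z|^2/2}&\asymp\frac{\dist(z,Z)}{1+|z|}e^{v(z)}.
\end{aligned}
\end{equation}
Since $u=v$ outside the discs $D(R_n,2\rho_n)$, the sets $\Lambda$ and $Z$ coincide outside $\Omega=\bigcup_{n\ge1}D(R_n,3\rho_n)$. Put
$$
\Lambda_1=\Lambda\cap\Omega,\qquad\Lambda_2=\Lambda\setminus\Omega.
$$

\subsection{Three properties}
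The theorem follows once we know that
\begin{itemize}
\item[(1)] $G$ is the generating function of a complete and minimal system,
\item[(2)] $F\in X$,
\item[(3)] $F\notin Y$.
\end{itemize}

\subsection{Estimates}

\begin{claim}\label{cl1}
We have $F\in\FF$, $G\notin\FF$, and $g_\lambda\in\FF$ for $\lambda\in\Lambda$.
\end{claim}

\begin{proof}
We use \eqref{FG}. First,
$$
\|F\|^2\lesssim\int_\CC\frac{e^{2v}\,dm_2}{(1+|z|)^2}\lesssim1+\sum_{n\ge1}4^{-n}<\infty.
$$
Next, $v\le0$ and $R_n\ge8^n$, so
$$
\int_\CC\frac{|G|^2\,d\nu}{(1+|z|)^2}\lesssim1+\sum_{n\ge1}\frac{e^{2M_n}\rho_n^2}{R_n^4}
=1+\sum_{n\ge1}\frac{4^n}{R_n^2}<\infty.
$$
Finally,
\begin{equation}\label{vlow}
e^{v(z)}\ge2^{-n-1},\qquad z\in D(R_n,R_n/2),
\end{equation}
whence $\int_{D(R_n,\rho_n)}|G|^2d\nu\gtrsim4^{-n}e^{2M_n}\eta_n^2=1$ for all $n\ge1$.
\end{proof}

\begin{claim}\label{cl2}
Let $\psi$ be analytic near $K_n=\{3\rho_n\le|z-R_n|\le R_n/2\}$, and let
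$$
\theta_n(\psi)=\frac1{2\pi i}\int_{|z-R_n|=R_n/2}\psi(z)\frac{dz}z.
$$
Then, uniformly in $n$ and $\psi$,
$$
|\theta_n(\psi)|\lesssim2^{-n}\Bigl(\int_{K_n}|F\psi|^2d\nu\Bigr)^{1/2}.
$$
\end{claim}

\begin{proof}
Let $K_n'=\{4\rho_n\le|z-R_n|\le R_n/4\}$. Moving the contour gives
$$
|\theta_n(\psi)|\lesssim\frac1{R_n}\int_{|z-R_n|=t}|\psi(z)|\,|dz|,\qquad4\rho_n\le t\le R_n/4.
$$
The measure $dt/t$ of this interval is $16^n-\log16$. Integrating against $dt/t$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{th}
|\theta_n(\psi)|\lesssim\frac1{16^nR_n}\int_{K_n'}\frac{|\psi(z)|}{|z-R_n|}\,dm_2(z)
\lesssim\frac1{4^nR_n}\Bigl(\int_{K_n'}|\psi|^2dm_2\Bigr)^{1/2}.
\end{equation}

Let $z\in K_n'$. Then $D(z,1)\subset K_n$, and $D(z,2)$ contains a bounded number of points of $Z$. Hence, for an absolute constant $c>0$, the radii $t\in(1/2,1)$ for which the circle $|\xi-z|=t$ is at distance at least $c$ from $Z$ form a set of length at least $1/4$. The mean value inequality on these circles, together with \eqref{FG} and \eqref{vlow}, gives
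$$
|\psi(z)|^2\lesssim\int_{D(z,1)}|\psi(\xi)|^2\dist(\xi,Z)^2\,dm_2(\xi)
\lesssim4^nR_n^2\int_{D(z,1)}|F\psi|^2d\nu.
$$
We integrate over $z\in K_n'$ and substitute the result into \eqref{th}.
\end{proof}

\subsection{Proof of properties (1)--(3)}

\subsection*{(1)}
Let $T$ be entire and $GT\in\FF$, so that $|GT|\lesssim e^{\pi|z|^2/2}$. Since $e^{u(z)}\ge(1+|z|)^{-1}$, \eqref{FG} gives $|T(z)|\lesssim(1+|z|)^2$ outside the discs $D(w,1/4)$, $w\in\ZZ_0$. By the maximum principle and Liouville's theorem, $T$ is a polynomial. As $G\notin\FF$, we get $T=0$. Together with Claim \ref{cl1} this proves (1).

\subsection*{(2)}
We have $F\in\FF$ and $\Lambda_2\subset Z$.

\subsection*{(3)}
Let $f$ be a finite linear combination of the $g_\lambda$, $\lambda\in\Lambda_1$, and put $\psi=1-f/F$. All poles of $\psi$ lie in $\Omega$. Consider the contour $\max(|x|,|y|)=2R_m+1/2$. It surrounds the discs $D(R_n,R_n/2)$ with $1\le n\le m$, and the remaining ones lie outside. On this contour $|G/F|\asymp1$ by \eqref{FG}, and so $\psi(z)=1+O(1/|z|)$. We integrate $\psi(z)/z$ over it and let $m\to\infty$. This gives
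$$
1=\psi(0)+\sum_{n\ge1}\theta_n(\psi).
$$
Here $|\psi(0)|=|(F-f)(0)|\le\|F-f\|$, and $|\theta_n(\psi)|\lesssim2^{-n}\|F-f\|$ by Claim \ref{cl2}. Thus $\|F-f\|\gtrsim1$ uniformly in $f$, and $F\notin Y$. \qed

\section{Proof of Theorem \ref{T2}}\label{s4}

The first lemma is stated for a general radial space, since it is needed again in Section \ref{s5}. Fix a complete and minimal system of reproducing kernels in $\FF_\nu$ with generating function $G$, and a partition such that $\DD\ne\{0\}$. Then $\Lambda_1\ne\emptyset$. Fix $\lambda_0\in\Lambda_1$ and put $g=g_{\lambda_0}$. For $F,H\in\DD$ and $z\notin\Lambda$ define
$$
T_{F,H}(z)=\biggl\langle\frac{F-\frac{F(z)}{g(z)}g}{\cdot-z},H\biggr\rangle.
$$
Splitting the integral, we see that almost everywhere
\begin{equation}\label{id}
T_{F,H}+\Ca[F\overline H]=\frac Fg\,\Ca[g\overline H].
\end{equation}

\begin{lemma}\label{LT}
Suppose that $\DD\ne\{0\}$ and $N(r)=O(r^d)$, where $d\ge0$ is an integer. Then $d\ge1$, and every $T_{F,H}$ is a polynomial of degree at most $d-2$. In particular, $T_{F,H}=0$ if $d=1$.
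\end{lemma}

\begin{proof}
Let $F,H\in\DD$, $F\ne0$, and write $T=T_{F,H}$.

\smallskip\noindent{\bf Step 1.} {\it $T$ is entire.}
The function
$$
B_z(\xi)=\frac{g(z)F(\xi)-F(z)g(\xi)}{\xi-z}
$$
is entire in both variables. For $z$ in a bounded set, $|B_z|\lesssim1+|F|+|g|$. Hence $g(z)T(z)=\langle B_z,H\rangle$ is entire. If $\lambda\in\Lambda_2$, then $B_\lambda=0$. If $\lambda\in\Lambda_1\setminus\{\lambda_0\}$, then
$$
B_\lambda=-F(\lambda)\frac{g_\lambda-g_{\lambda_0}}{\lambda-\lambda_0}\in Y.
$$
So $\langle B_z,H\rangle$ vanishes at all zeros of $g$, and these zeros are simple.

\smallskip\noindent{\bf Step 2.} {\it $T$ is a polynomial of degree less than $d$.}
By Lemma \ref{Ldiv}, for large $|z|$,
$$
|g(z)T(z)|\le\|B_z\|\,\|H\|\lesssim|z|^{d-1}\bigl(|F(z)|+|g(z)|\bigr).
$$
Write $T=P+z^dT_1$, where $T_1$ is entire and $P$ is a polynomial of degree less than $d$ (so $P=0$ if $d=0$). Then $|GT_1|\lesssim|F|+|g|$ outside a bounded set. Thus $GT_1\in\FF_\nu$, and $T_1=0$.

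\smallskip\noindent{\bf Step 3.} {\it There are points $z_k\notin\Lambda$ with $z_k\to\infty$ and $F(z_k)/g(z_k)\to0$.}
Otherwise $g/F$ is bounded near infinity, and $F/G$ is rational. Its poles are simple and lie in $\Lambda_1$. Therefore $F=qG+f$, where $q$ is a polynomial and $f\in Y$. Since $qG\in\FF_\nu$, we have $q=0$. Then $F\in Y\cap\DD=\{0\}$, a contradiction.

\smallskip\noindent{\bf Step 4.}
Put $f_k=B_{z_k}/g(z_k)$, so that $T(z_k)=\langle f_k,H\rangle$. By Step 3 and Lemma \ref{Ldiv},
$$
\|f_k\|\lesssim|z_k|^{d-1},\qquad z_kf_k\to-F\ \text{ pointwise}.
$$
A bounded, pointwise convergent sequence in $\FF_\nu$ converges weakly. If $d=0$, we obtain $0=z_kT_{F,F}(z_k)\to-\|F\|^2$, which is impossible. So $d\ge1$, and $z_k^{1-d}f_k\to0$ weakly. Thus $T(z_k)=o(|z_k|^{d-1})$, and the coefficient of $z^{d-1}$ in $T$ is zero.
\end{proof}

For the rest of this section $d\nu=e^{-\pi|z|^2}dm_2$. The next lemma makes no assumption on the geometry of $\Lambda$.

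\begin{lemma}\label{Lcrit}
Let $G$ be the generating function of a complete and minimal system in $\FF$, and let $W=|G|^2e^{-\pi|z|^2}$. Suppose that for some $c>0$ and all large $n$,
\begin{equation}\label{spread}
m_2\{z\in A_n:\ W(z)\ge c\,[W]_n\}\ge c\,m_2(A_n).
\end{equation}
Then the system is a strong Markushevich basis.
\end{lemma}

\begin{proof}
Suppose that for some partition there is $F\in\DD$ with $\|F\|=1$. By \eqref{Nalpha}, Lemma \ref{LT} applies with $d=1$, so $T_{F,F}=0$. Since $\langle g,F\rangle=0$, we have $(z-\lambda_0)\Ca[g\overline F]=\Ca[G\overline F]$. Hence \eqref{id} becomes
\begin{equation}\label{id2}
G\,\Ca[|F|^2]=F\,\Ca[G\overline F]\qquad\text{almost everywhere}.
\end{equation}

Let $a_n$ and $b_n$ be the norms of $G$ and $F$ in $L^2(A_n,\nu)$, and put
$$
s_n=\sum_{m\ge0}\min(1,2^{n-m})\,a_mb_m.
$$
This sum is finite because $(2^{-m}a_m)$ and $(b_m)$ belong to $\ell^2$. By \eqref{C1}, the mean value of $|z\,\Ca[G\overline F]|$ over $A_n$ is $O(s_n)$. We combine this with \eqref{C2}, \eqref{spread} and Chebyshev's inequality. For large $n$ we get a set $E_n\subset A_n$ with $m_2(E_n)\ge\frac c2m_2(A_n)$ on which
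$$
W\ge c\,[W]_n,\qquad|z\,\Ca[|F|^2]|\ge\tfrac12,\qquad|z\,\Ca[G\overline F]|\lesssim s_n.
$$
By \eqref{id2}, $|G|\lesssim s_n|F|$ almost everywhere on $E_n$. Since $a_n^2\lesssim\int_{E_n}|G|^2d\nu$, there is $C$ such that for all large $n$
\begin{equation}\label{rec}
a_n\le Cs_nb_n.
\end{equation}

The sequence $s_n$ is nondecreasing and $2^{-n}s_n$ is nonincreasing. Therefore $\min(1,2^{n-m})s_m\le s_n$ for all $m$ and $n$. Choose $M$ such that \eqref{rec} holds for $n\ge M$ and $C\sum_{m\ge M}b_m^2\le1/2$. Then
$$
s_n\le\sum_{m<M}a_mb_m+C\sum_{m\ge M}\min(1,2^{n-m})s_mb_m^2
\le\sum_{m<M}a_mb_m+\frac{s_n}2.
$$
So $(s_n)$ is bounded, and $(a_n)\in\ell^2$ by \eqref{rec}. This means that $G\in\FF$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
After changing finitely many $\delta_w$ we may assume that $|\delta_w|\le1/8$ for all $w$. By \eqref{dyad} and the Cauchy--Schwarz inequality,
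\begin{equation}\label{l1}
\sum_{w\in\ZZ_0\cap A_k}|\delta_w|\lesssim2^k,\qquad k\ge0.
\end{equation}
Let $z\in A_n$, $n\ge2$, and put $S_n=\ZZ_0\cap(A_{n-1}\cup A_n\cup A_{n+1})$. The part of the sum in \eqref{adm} with $w\in S_n$ is bounded, again by the Cauchy--Schwarz inequality. For the other $w$ we have $|z-w|\ge|w|/2$, and \eqref{l1} applies. So \eqref{adm} holds.

By \eqref{l1},
$$
\sum_{|w|<2^{n-1}}\frac{|\delta_w|}{|w-z|}+
\sum_{|w|\ge2^{n+2}}\frac{|\delta_w|\,|z|}{|w|\,|w-z|}\lesssim1.
$$
Consequently,
\begin{equation}\label{UJ}
U_\delta(z)=c_n+O(1+J_n(z)),\qquad z\in A_n,
\end{equation}
where
$$
c_n=-\rea\sum_{|w|<2^{n+2}}\frac{\delta_w}w=O(n),\qquad
J_n(z)=\sum_{w\in S_n}\frac{|\delta_w|}{1+|z-w|}=O(\sqrt n).
$$

The generating function of $\Lambda$ has the form $G=R\sigma_\delta e^h$, with $R$ rational and $h$ entire. We have $|G(z)|\lesssim(1+|z|)e^{\pi|z|^2/2}$, and $U_\delta(z)=O(\log|z|)$ at infinity. By Lemma \ref{Lprod}, $e^h$ has polynomial growth outside the discs $D(w,1/4)$, $w\in\ZZ_0$, and hence everywhere. So $e^h$ is constant. By \eqref{UJ}, for large $n$ there are numbers $C_n>0$ such that
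\begin{equation}\label{WJ}
W(z)=C_n\dist(z,\Lambda_\delta)^2\,e^{O(1+J_n(z))},\qquad z\in A_n.
\end{equation}

We estimate $J_n$ as in the standard proof of Trudinger's inequality. Let $f$ equal $|\delta_w|$ on $Q_w$ for $w\in S_n$, and $0$ elsewhere. Let $K(z)=1/|z|$ for $|z|<2^{n+3}$, and $K(z)=0$ otherwise. Then $J_n\le f*K$ on $A_n$, and $\|f\|_{L^2(m_2)}\lesssim1$. For $p\ge2$ and $1/q=1/2+1/p$ we have $\|K\|_{L^q(m_2)}\lesssim\sqrt p\,4^{n/p}$. By Young's inequality, $[J_n^p]_n\le(C\sqrt p)^p$, with $C$ independent of $n$ and $p$. Summing the exponential series, we get
$$
\sup_n\,[e^{tJ_n}]_n<\infty\qquad\text{for every }t>0.
$$
Now \eqref{WJ} gives $[W]_n\lesssim C_n$. Moreover, for large $n$, on at least half of $A_n$ we have both $J_n\lesssim1$ and $\dist(z,\Lambda_\delta)\ge1/10$, and there $W\gtrsim C_n$. Thus \eqref{spread} holds, and Lemma \ref{Lcrit} completes the proof.
\end{proof}

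\section{Proof of Theorem \ref{T3}}\label{s5}

\subsection{The upper bound}
Let $N(r)=O(r^d)$, and suppose that $\dim\DD>d$ for some system and some partition. By Lemma \ref{LT}, $d\ge1$, and for $F,H\in\DD$
$$
P_{F,H}(z)=\langle F,H\rangle+zT_{F,H}(z)
$$
is a polynomial of degree at most $d-1$. It is linear in $F$ and antilinear in $H$, and $P_{F,F}(0)=\|F\|^2$.

Let $s\ge0$ be the largest degree of these polynomials. The coefficient of $z^s$ is a nonzero sesquilinear form on $\DD$. By polarization, there is $F_1\in\DD$ with $\deg P_{F_1,F_1}=s$. Since $\dim\DD>d$, there is $F_2\in\DD\setminus\{0\}$ with $P_{F_2,F_1}=0$. Put
$$
\Phi_{ij}(z)=\frac{zF_i(z)}{g(z)}\,\Ca[g\overline{F_j}](z),\qquad i,j\in\{1,2\}.
$$
Clearly, $\Phi_{11}\Phi_{22}=\Phi_{12}\Phi_{21}$. By \eqref{id} and \eqref{C2}, there is a sequence of points $z\to\infty$ along which $\Phi_{ij}(z)=P_{F_i,F_j}(z)+o(1)$ for all four pairs $(i,j)$. Along this sequence
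$$
|\Phi_{11}\Phi_{22}|\gtrsim|z|^s,\qquad\Phi_{12}\Phi_{21}=o(|z|^s).
$$
This contradiction proves that (b) implies (a).

In the rest of the section $d$ is a nonnegative integer or $\infty$, and we assume that
\begin{equation}\label{big}
\limsup_{r\to\infty}\frac{N(r)}{r^j}=\infty\qquad\text{for all integers }j\text{ with }0\le j\le d.
\end{equation}
We construct a mixed system of defect at least $d+1$. This proves the remaining assertions of the theorem.

\subsection{Peak polynomials}
Suppose that $N(r)\ge8$ and $0<\varepsilon\le1$. With $I(r)$ as in the proof of Lemma \ref{Ldiv}, put $L=\lfloor N(r)/4\rfloor$, $m=\min I(r)+\lfloor N(r)/2\rfloor$, and
$$
b(z)=\mu(r)\Bigl(\frac zr\Bigr)^m
\biggl(\varepsilon+\frac1{\sqrt L}\sum_{|k|<L}\Bigl(1-\frac{|k|}L\Bigr)\Bigl(\frac zr\Bigr)^k\biggr).
$$

\begin{claim}\label{cl3}
With absolute constants, for all integers $j$ with $|j|<L$,
\begin{equation}\label{b1}
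\|(z/r)^jb\|\lesssim1,\qquad
\|(z/r)^j(1-z/r)b\|\lesssim\frac1{N(r)}+\varepsilon.
\end{equation}
Furthermore,
\begin{equation}\label{b2}
b(r)\gtrsim\|k_r\|,\qquad\min_{|z|=r}|b(z)|\ge\varepsilon\mu(r),
\end{equation}
and $b\to0$ uniformly on compact sets as $N(r)\to\infty$.
\end{claim}

\begin{proof}
The polynomials in \eqref{b1} are combinations of the orthogonal vectors $\mu(r)(z/r)^n$, $n\in I(r)$, whose norms are at most $2$. Apart from the terms containing $\varepsilon$, each has at most $2L$ nonzero coefficients. These are bounded by $L^{-1/2}$ for the first polynomial and by $L^{-3/2}$ for the second. This gives \eqref{b1}.

The Fej\'er kernel is nonnegative on the unit circle and equals $L$ at the point $1$. Together with Lemma \ref{Ldiv} this gives \eqref{b2}. Finally, $b$ is divisible by $z^L$, so $|b(z)|^2\le\|b\|^2\sum_{n\ge L}\kappa_n(|z|)^2$.
\end{proof}

\subsection{Construction}
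Put $d_n=\min(d,\lfloor\sqrt n\rfloor)$, $t_0=1$ and $F_0=G_0=1$.

\begin{claim}\label{cl4}
There are numbers $t_n>0$ and polynomials $p_n$ with $p_n(0)=0$, $n\ge1$, such that the polynomials
$$
F_n=\Bigl(1-\frac z{t_n}\Bigr)(1+p_n)F_{n-1},\qquad
G_n=\Bigl(1-\frac z{2t_n}\Bigr)(1+p_n)G_{n-1}
$$
have the following properties:
\begin{itemize}
\item[(i)] $t_n\ge4^{n+1}t_{n-1}^2$, and $|p_n(z)|\le4^{-n}$ for $|z|\le t_{n-1}$;
\item[(ii)] $\|z^j(F_n-F_{n-1})\|\le2^{-n}$ for $0\le j\le d_n$, and $\|(G_n-G_{n-1})/z\|\le2^{-n}$;
\item[(iii)] $|G_n(t_n)|\ge2^n\|k_{t_n}\|$ and $t_n|F_n'(t_n)|\ge2^n\|k_{t_n}\|$;
\item[(iv)] $|G_n(z)|\ge t_n^{-d_n-1}\mu(t_n)$ for $|z|=t_n$;
\item[(v)] the zeros of $G_n$ are simple.
\end{itemize}
\end{claim}

\begin{proof}
Suppose that $F_{n-1}$ and $G_{n-1}$ have been constructed, and let $s$ be their common degree. Fix $c>0$ such that both are at least $c|z|^s$ in modulus for large $|z|$. By \eqref{big}, we can let $r\to\infty$ along a sequence on which $N(r)/r^{d_n}\to\infty$. Take $b$ with $\varepsilon=r^{-d_n-1}$, and put
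$$
t_n=r,\qquad p_n=ar^{-s}b,\qquad a\in[a_0,2a_0].
$$
The number $a_0>0$ is fixed below and does not depend on $r$.

Property (i) holds for large $r$ by Claim \ref{cl3}. Next,
\begin{align*}
F_n-F_{n-1}&=-\frac zrF_{n-1}+\Bigl(1-\frac zr\Bigr)p_nF_{n-1},\\
G_n-G_{n-1}&=-\frac z{2r}G_{n-1}+\Bigl(1-\frac z{2r}\Bigr)p_nG_{n-1}.
\end{align*}
Both $r^{-s}F_{n-1}$ and $r^{-s}G_{n-1}$ are polynomials in $z/r$ of degree $s$ whose coefficients stay bounded. So \eqref{b1} gives, for $0\le j\le d_n$,
$$
\|z^j(F_n-F_{n-1})\|=O\Bigl(\frac1r+\frac{r^{d_n}}{N(r)}\Bigr),\qquad
\Bigl\|\frac{G_n-G_{n-1}}z\Bigr\|=O\Bigl(\frac1r\Bigr).
$$
Hence (ii) holds for large $r$.

The function $\mu(r)$ grows faster than any power of $r$. By \eqref{b2}, for large $r$ we have $|p_n|\ge2$ on the circle $|z|=r$. Therefore
$$
|G_n(z)|\ge\frac{ca_0}4|b(z)|\quad\text{for }|z|=r,\qquad
r|F_n'(r)|\ge\frac{ca_0}2b(r).
$$
By \eqref{b2}, properties (iii) and (iv) hold if $a_0$ is a sufficiently large absolute multiple of $2^n/c$.

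Finally, fix a large $r$, so that also $G_{n-1}(2r)\ne0$. Choose $a$ such that $-r^s/a$ is neither a critical value of $b$ nor a value of $b$ at a zero of $(2r-z)G_{n-1}$. This excludes finitely many $a$ and gives (v).
\end{proof}

By (i), $F_n$ and $G_n$ converge locally uniformly to entire functions $F$ and $G$ with $F(0)=G(0)=1$. Moreover, uniformly in $n$,
\begin{equation}\label{tail}
|F/F_n|\asymp|G/G_n|\asymp1\qquad\text{for }|z|\le t_n.
\end{equation}
In particular, the zeros of $G$ are simple. Let $\Lambda$ be the zero set of $G$, and put
$$
\Lambda_1=\{2t_n\}_{n\ge1},\qquad\Lambda_2=\Lambda\setminus\Lambda_1.
$$
By (ii), $(G-1)/z\in\FF_\nu$, so $g_\lambda\in\FF_\nu$ for all $\lambda\in\Lambda$. The function $F$ vanishes on $\Lambda_2$. Hence, again by (ii),
\begin{equation}\label{inX}
z^jF\in X\qquad\text{for all integers }j\text{ with }0\le j\le d.
\end{equation}

\subsection{Completeness}
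Let $T=\sum c_kz^k$ be entire and $GT\in\FF_\nu$. By Parseval's identity, the quadratic mean of $GT$ on the circle $|z|=r$ is at most $\mu(r)\|GT\|$. From (iii), (iv) and \eqref{tail} we get, uniformly in $n\ge1$ and $k\ge0$,
$$
|T(t_n)|\lesssim2^{-n},\qquad|c_k|\lesssim t_n^{d_n+1-k}.
$$
Let $n$ be large, put $q=2d_{n+1}+2$, and let $T_n=\sum_{k\le q}c_kz^k$. The second estimate, with $n+1$ in place of $n$, and (i) give
$$
|T(z)-T_n(z)|\lesssim\sum_{k>q}\Bigl(\frac{t_n}{\sqrt{t_{n+1}}}\Bigr)^k\lesssim2^{-n},\qquad|z|\le t_n.
$$
Hence $|T_n(t_j)|\lesssim2^{-j}$ for $1\le j\le n$.

We recover $T_n$ by Lagrange interpolation at the nodes $t_{n-q},\dots,t_n$. For $|z|\le1$, the ratio $|z-t_i|/|t_j-t_i|$ is at most $1$ if $i<j$, and at most $(1+4^{-i})/(1-4^{-i})$ if $i>j$. So the fundamental polynomials are bounded on the unit disc by an absolute constant, and
$$
|T(z)|\lesssim2^{-n}+\sum_{j=n-q}^n2^{-j}\lesssim2^{q-n},\qquad|z|\le1.
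$$
Since $q=O(\sqrt n)$, letting $n\to\infty$ gives $T=0$. Thus $G$ is the generating function of a complete and minimal system.

\subsection{The defect}
For $j\ge0$ define
$$
\ell_j(f)=\Res_{z=0}\frac{f(z)}{z^{j+1}F(z)}+\sum_{n\ge1}\frac{f(t_n)}{t_n^{j+1}F'(t_n)}.
$$
By (iii) and \eqref{tail}, $\ell_j$ is a bounded linear functional on $\FF_\nu$. We have
$$
\frac{G(z)}{F(z)}=\prod_{k\ge1}\frac{1-z/(2t_k)}{1-z/t_k}.
$$
On the circle $|z|=4t_n$ the factors with $k\le n$ have modulus at most $1$, and the others are $1+O(4^{-k})$. So $G/F$ is uniformly bounded on these circles.

Let $\lambda\in\Lambda_1$. The function $g_\lambda/(z^{j+1}F)$ is $O(|z|^{-2})$ on the same circles, and it has no poles other than $0$ and the points $t_n$. By the residue theorem, $\ell_j(g_\lambda)=0$. Thus every $\ell_j$ vanishes on $Y$.

On the other hand, for the functions in \eqref{inX} we have $\ell_j(z^iF)=1$ if $i=j$, and $\ell_j(z^iF)=0$ otherwise. These functions are therefore linearly independent modulo $Y$, and $\dim(X\ominus Y)\ge d+1$. \qed

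\begin{thebibliography}{9}

\bibitem{ABBH} A.~Aleman, A.~Baranov, Yu.~Belov, H.~Hedenmalm,
{\it Backward shift and nearly invariant subspaces of Fock-type spaces},
arXiv:2007.06107.

\bibitem{BBB1} A.~Baranov, Yu.~Belov, A.~Borichev,
{\it Hereditary completeness for systems of exponentials and reproducing kernels},
Adv. Math. {\bf 235} (2013), 525--554; arXiv:1112.5551.

\bibitem{BBB2} A.~Baranov, Yu.~Belov, A.~Borichev,
{\it Spectral synthesis in de Branges spaces},
Geom. Funct. Anal. {\bf 25} (2015), 417--452; arXiv:1309.6915.

\bibitem{BBB3} A.~Baranov, Yu.~Belov, A.~Borichev,
{\it The Young type theorem in weighted Fock spaces},
arXiv:1705.05778.

\bibitem{BBB} A.~Baranov, Yu.~Belov, A.~Borichev,
{\it Summability properties of Gabor expansions},
J. Funct. Anal. {\bf 274} (2018), 2532--2552; arXiv:1706.05685.

\bibitem{BBK} A.~Baranov, Yu.~Belov, A.~Kulikov,
{\it Spectral synthesis for exponentials and logarithmic length},
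arXiv:2010.13201.

\bibitem{b1} Yu.~Belov,
{\it Uniqueness of Gabor series},
Appl. Comput. Harmon. Anal. {\bf 39} (2015), 545--551; arXiv:1409.5231.

\bibitem{br} L.~de Branges,
{\it Hilbert Spaces of Entire Functions},
Prentice-Hall, Englewood Cliffs, 1968.

\bibitem{ls} Yu.~Lyubarskii, K.~Seip,
{\it Convergence and summability of Gabor expansions at the Nyquist density},
J. Fourier Anal. Appl. {\bf 5} (1999), 127--157.

\end{thebibliography}

\end{document}
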